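\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[The Goldie dimension bound for hereditary modules]
{A Diagonal Proof of the Goldie Dimension Bound for Hereditary Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dinh, Guil Asensio and L\'opez-Permouth proved that if the
quasi-injective hull of a finitely generated hereditary module $P$ is
$\aleph$-generated, with $\aleph$ infinite, then no quotient of $P$
contains a direct sum of $\aleph$ non-zero submodules. We give a short,
self-contained proof for every $\aleph$, based on Cantor's diagonal
argument. It needs no almost disjoint families, no decomposition theorem
for projective modules, and no distinction between regular, singular and
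inaccessible cardinals.
\end{abstract}

\maketitle

\section{Introduction.}

Let $M$ be a right module over a ring $R$. A cardinal $\aleph$ is
\emph{attained} in $M$ if $M$ contains a direct sum of $\aleph$ non-zero
submodules, and the supremum of the attained cardinals is the Goldie
dimension of $M$. Dauns and Fuchs \cite{DF}, following work of Erd\H{o}s
and Tarski \cite{ET}, showed that this supremum can fail to be attained
only if it is weakly inaccessible.

A module is \emph{hereditary} if all its submodules are projective. By a
theorem of Osofsky \cite{O}, a right hereditary, right self-injective
ring is semisimple. Dung \cite{Du} and G\'omez Pardo, Dung and Wisbauer
\cite{GDW} asked whether a right hereditary ring with finitely generated
injective hull must be right artinian. Dinh, Guil Asensio and
L\'opez-Permouth obtained a positive answer from their main theorem
\cite[Theorem 8]{DGL}: if $P$ is finitely generated and hereditary, and
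its quasi-injective hull $Q$ is $\aleph$-generated for an infinite
cardinal $\aleph$, then $\aleph$ is attained in no quotient of $P$.

Their proof, the only one we know of, rests on a theorem of G\'omez Pardo
and Guil Asensio \cite[Theorem 2.2]{GG}, which uses Tarski's almost
disjoint families \cite{T} to produce a large direct sum in a quotient of
$Q$. This sum is pulled back along a presentation of $Q$ and studied with
Kaplansky's decomposition theorem for projective modules. The size of the
presentation is controlled by the additivity and attainment theorems of
\cite{DF}, with a separate argument for inaccessible cardinals.

In this paper we prove the theorem without any of these results. We keep
the plan of \cite{DGL}, which is to find a subquotient of $Q$ larger than
heredity permits. However, a large direct sum is more than this plan
requires. A submodule needing many generators is enough, and such a
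submodule can be written down explicitly and checked by one
diagonalization (Lemma \ref{diagonal}). We also replace the presentation
of $Q$ by the observation that $Q/P$ is a sum of quotients of $P$ by
essential submodules.

The ingredients have classical origins. Lemma \ref{generators} is
Sandomierski's argument \cite{S}, which also appears in
\cite[Lemma 3]{DGL}. The use of projections attached to subsets of an
independent family goes back to Osofsky \cite{O}. The diagonalization is
the familiar proof that the subsets of $\omega\times\omega$ with finite
vertical sections form an ideal that is not countably generated. The
homogeneous submodules in Lemma \ref{common} are a device taken from
\cite{ET}. All three lemmas are proved in full.

Section 2 contains the proof of the theorem and its consequences for
rings. In Section 3 we apply the same lemmas to non-singular modules that
need not be projective, and in Section 4 we point out a shortcut for
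finitely generated hulls.

All rings have an identity and all modules are unital right modules. A
module is $\lambda$-generated if it has a generating set with at most
$\lambda$ elements. The quasi-injective hull $Q(P)$ of $P$ is the sum of
the images of $P$ under the endomorphisms of its injective hull $E(P)$
\cite{JW}. It is thus an essential extension of $P$ and a sum of
homomorphic images of $P$. It is quasi-injective, that is, every
homomorphism from a submodule of $Q(P)$ to $Q(P)$ extends to an
endomorphism. Basic facts on essential submodules and dual bases can be
found in \cite{AF}.

\section{Main Results.}

A set $X$ of non-zero elements of a module $M$ is \emph{independent} if
the sum $XR=\sum_{x\in X}xR$ is direct. The cardinals attained in $M$ are
the cardinalities of its independent subsets. By Zorn's Lemma every
independent subset lies in a maximal one, and $X$ is maximal exactly when
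$XR$ is essential in $M$.

Recall that a module is non-singular if none of its non-zero elements has
an essential annihilator. A homomorphism $f$ into a non-singular module
is zero as soon as its kernel is essential, since $f(m)$ is annihilated
by the essential right ideal $\{r: mr\in\ker f\}$. If $x\neq0$ lies in a
hereditary module, then $xR$ is projective, so the annihilator of $x$ is
a proper direct summand of $R_R$. Hence hereditary modules, and their
essential extensions, are non-singular.

For an infinite cardinal $\lambda$, call a module
\emph{$\lambda$-noetherian} if all its submodules are
$\lambda$-generated. Exactly as for noetherian modules, this property
passes to quotients and extensions, and hence to finite sums. It then
passes to sums of at most $\lambda$ submodules, because a submodule of
such a sum is the union of its intersections with the at most $\lambda$
finite subsums.

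Our first lemma says that heredity forces certain quotients to be small.

\begin{lemma}\label{generators}
Let $N$ be a hereditary module and $X$ a subset with $XR$ essential in
$N$. Then $N$ is finitely generated if $X$ is finite, and $|X|$-generated
if $X$ is infinite. In particular, $N/XR$ is $\lambda$-noetherian for
every infinite $\lambda\geq|X|$.
\end{lemma}

\begin{proof}
Take a dual basis $(y_j,\varphi_j)_{j\in J}$ of $N$, so that each
$y\in N$ satisfies $y=\sum_J y_j\varphi_j(y)$ with almost all
$\varphi_j(y)$ equal to zero. Let $J'$ be the union of the finite sets
$\{j:\varphi_j(x)\neq0\}$ for $x\in X$. The endomorphism
$y\mapsto y-\sum_{J'}y_j\varphi_j(y)$ of $N$ vanishes on $XR$, so it is
zero by non-singularity. Thus the $y_j$ with $j\in J'$ generate $N$. For
the last assertion, apply this to each module between $XR$ and $N$.
\end{proof}

The next lemma is the key step. It says that quasi-injectivity forces a
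similar quotient to be large.

\begin{lemma}\label{diagonal}
Let $Q$ be a non-singular quasi-injective module with a finitely
generated essential submodule $P$. If $Y$ is a maximal independent subset
of $P$ of infinite cardinality $\lambda$, then $Q/YR$ is not
$\lambda$-noetherian.
\end{lemma}

\begin{proof}
Index $Y$ bijectively as $\{y_a: a\in\lambda\times\omega\}$. For each
$A\subseteq\lambda\times\omega$, extend the projection of $YR$ onto
$\bigoplus_{a\in A}y_aR$ to an endomorphism $e_A$ of $Q$. If
$A\cap B=\emptyset$, then $e_Ae_B$ vanishes on the essential submodule
$YR$, and so $e_Ae_B=0$. Identify each function with its graph and put
\[
Z=\sum_{h:\lambda\to\omega}e_h(P).
\]
Every point of $\lambda\times\omega$ lies on a graph, so $YR\subseteq Z$.

Suppose that $Z/YR$ is $\lambda$-generated. Then so is $Z$, and hence
$Z=\sum_{h\in H}e_h(P)$ for a set $H$ of at most $\lambda$ functions.
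List the finite subsets of $H$ as $(H_\xi)_{\xi<\lambda}$, allowing
repetitions, and choose $g:\lambda\to\omega$ with
\[
g(\xi)\notin\{h(\xi):h\in H_\xi\}\qquad\text{for all }\xi<\lambda.
\]
Since $e_g(P)$ is a finitely generated submodule of $Z$, it lies in
$\sum_{h\in H_\xi}e_h(P)$ for some $\xi$. The point $a=(\xi,g(\xi))$ is
on the graph of no $h\in H_\xi$, so $e_{\{a\}}$ kills this sum. But
$e_{\{a\}}$ fixes the non-zero element $y_a=e_g(y_a)\in e_g(P)$, a
contradiction.
\end{proof}

To play these two lemmas against each other, we need one cardinal
$\lambda$ that serves in both. It is supplied by the following fact about
arbitrary modules.

\begin{lemma}\label{common}
Let $\aleph$ be an infinite cardinal attained in a module $M$, and let
$D_\alpha$ $(\alpha<\aleph)$ be essential submodules of $M$. Then $M$ has
a maximal independent subset $Y$ such that $|Y|\geq\aleph$ and each
$D_\alpha$ contains a $|Y|$-generated essential submodule of $M$.
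\end{lemma}

\begin{proof}
Call a non-zero module \emph{homogeneous} if the same cardinals are
attained in all its non-zero submodules. Every non-zero module contains a
homogeneous one: take a non-zero submodule whose least unattained
cardinal is as small as possible. By Zorn's Lemma, $M$ therefore contains
an essential direct sum $\bigoplus_I N_i$ of homogeneous submodules. Let
$X_{\alpha i}$ be a maximal independent subset of $D_\alpha\cap N_i$. It
generates an essential submodule of $N_i$, so
$X_\alpha=\bigcup_I X_{\alpha i}\subseteq D_\alpha$ generates an
essential submodule of $M$.

Each $N_i$ has an independent subset $Y_i$ such that
$|X_{\alpha i}|\leq\aleph\cdot|Y_i|$ for all $\alpha$. Indeed, if
$\aleph$ is not attained in $N_i$, a single non-zero element will do.
Otherwise $N_i$ contains a direct sum
$\bigoplus_{\alpha<\aleph}N_{\alpha i}$ of non-zero submodules. By
homogeneity, $N_{\alpha i}$ has an independent subset of cardinality
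$|X_{\alpha i}|$, and we let $Y_i$ be the union of these subsets.

Now $Y'=\bigcup_I Y_i$ is independent and
$|X_\alpha|\leq\aleph\cdot|Y'|=\max\{\aleph,|Y'|\}$ for all $\alpha$.
Both $\aleph$ and $|Y'|$ are attained in $M$. Take an independent subset
of the larger cardinality and extend it to a maximal one $Y$.
\end{proof}

We can now prove \cite[Theorem 8]{DGL}.

\begin{theorem}\label{main}
Let $\aleph$ be an infinite cardinal and $P$ a finitely generated
hereditary module whose quasi-injective hull $Q$ is $\aleph$-generated.
Then every submodule of $P$ is generated by fewer than $\aleph$ elements,
and $\aleph$ is attained in no quotient of $P$.
\end{theorem}

\begin{proof}
Each of the given generators of $Q$ lies in a finite sum of homomorphic
images of $P$. So $Q=\sum_{\alpha<\aleph}f_\alpha(P)$ for suitable
$f_\alpha:P\to Q$. As $P$ is essential in $Q$, each
$D_\alpha=f_\alpha^{-1}(P)$ is essential in $P$.

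Suppose that $\aleph$ is attained in $P$. Choose $Y\subseteq P$ as in
Lemma \ref{common}, and put $\lambda=|Y|\geq\aleph$. By Lemma
\ref{generators}, the modules $P/YR$ and $P/D_\alpha$ are
$\lambda$-noetherian. Hence so is $Q/P$, being the sum of the submodules
\[
(f_\alpha(P)+P)/P\cong P/D_\alpha\qquad(\alpha<\aleph).
\]
Then $Q/YR$, which has the submodule $P/YR$ with quotient $Q/P$, is
$\lambda$-noetherian too. This contradicts Lemma \ref{diagonal}.

Thus a maximal independent subset of any submodule $N$ of $P$ has fewer
than $\aleph$ elements. By Lemma \ref{generators}, $N$ is generated by
fewer than $\aleph$ elements, and the same follows for every submodule of
a quotient of $P$. But a direct sum of $\aleph$ non-zero modules needs at
least $\aleph$ generators, since each of its elements has finite support.
\end{proof}

The case $\aleph=\aleph_0$ gives \cite[Corollaries 9 and 10]{DGL},
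because $Q(R_R)=E(R_R)$.

\begin{corollary}\label{noetherian}
A finitely generated hereditary module is noetherian if its
quasi-injective hull is countably generated. In particular, a right
hereditary ring $R$ is right noetherian if $E(R_R)$ is countably
generated.
\end{corollary}

The answer to the question of \cite{Du,GDW} now follows as in
\cite[Corollary 13]{DGL}.

\begin{corollary}\label{artinian}
A right hereditary ring $R$ is right artinian if $E(R_R)$ is finitely
generated.
\end{corollary}

\begin{proof}
Vinsonhaler \cite[Theorem A]{V} proved that a right noetherian ring $R$
with $E(R_R)$ finitely generated is right artinian. By Corollary
\ref{noetherian}, his theorem applies.
\end{proof}

\section{Additional results.}

Projectivity plays no part in Lemma \ref{diagonal}. It can therefore be
used for other non-singular modules, provided that we bound the number of
relations instead of the number of generators.

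\begin{proposition}\label{relations}
Let $\aleph$ be an infinite cardinal and $K$ an $\aleph$-generated
submodule of a hereditary module $F$. Suppose that $Q=F/K$ is
non-singular and quasi-injective, with a finitely generated essential
submodule $M$. Then $\aleph$ is not attained in $M$.
\end{proposition}

\begin{proof}
Otherwise $M$ has a maximal independent subset $Y$ of cardinality
$\lambda\geq\aleph$. The inverse image of $YR$ in $F$ is essential and
$\lambda$-generated. So $Q/YR$ is $\lambda$-noetherian by Lemma
\ref{generators}, contrary to Lemma \ref{diagonal}.
\end{proof}

Free modules over a right hereditary ring are hereditary. Taking $F$
free, we recover \cite[Proposition 14]{DGL}: over such a ring, $\aleph$
is not attained in a finitely generated non-singular module whose
injective or quasi-injective hull has $\aleph$ generators and $\aleph$
relations.

\section{Final remarks.}

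Lemma \ref{common} serves only to handle infinitely many maps $f_\alpha$
at once, and Corollary \ref{artinian} can be proved without it. Let $R$
be right hereditary with $E=E(R_R)=q_1R+\dots+q_nR$, and consider the
essential right ideal
\[
D=\{r\in R: q_1r,\dots,q_nr\in R\}.
\]
If $R_R$ had infinite Goldie dimension, $D$ would have an infinite
maximal independent subset $Y$, which is then maximal in $R$ as well.
Since $E/R$ is a quotient of $(R/YR)^n$, Lemma \ref{generators} would
make $E/YR$ a $|Y|$-noetherian module, contrary to Lemma \ref{diagonal}.
So all independent subsets of $R$ are finite, $R$ is right noetherian by
Lemma \ref{generators}, and Vinsonhaler's theorem applies.

Finally, non-singularity enters Lemma \ref{diagonal} only through the
identity $e_Ae_B=0$ for disjoint $A$ and $B$, but the proof depends on
that identity. We therefore make no claim about the results for possibly
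singular modules in \cite[Section 3]{DGL}, or about the conjecture in
\cite[Section 4]{DGL}.

\end{document}
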